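# The hat map for arbitrary ascent rules, and the asymptotic number of modified difference ascent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbai, Claesson and Sagan proved that the $d$-hat map and the Burge transpose give bijections between $d$-ascent sequences, modified $d$-ascent sequences and $d$-Fishburn permutations. We extend this theorem to arbitrary ascent rules, describe the images explicitly, and show that the extension is maximal among prefix-closed families. We then determine the asymptotic size of the three sets for every fixed $d\ge1$. The case $d=0$ is a theorem of Zagier. For $d\geq 1$ a new factor $\exp(\frac d2\log^2n)$ appears. We also characterize modified inversion sequences and count them asymptotically.

## 1. Introduction

Words have positive integer letters. A position $i$ of $\alpha=a_1\dots a_n$ is a *$d$-ascent* if $i=1$ or $a_i>a_{i-1}-d$. These positions form the set $\operatorname{Asc}_d\alpha$, of size $\operatorname{asc}_d\alpha$. The set $A_d$ of *$d$-ascent sequences* [DS] is defined by $a_i\le1+\operatorname{asc}_d(a_1\dots a_{i-1})$ for all $i$. The sets $A_d$ increase with $d$, and their union is the set $I$ of inversion sequences ($a_i\le i$). A subscript $n$ restricts a set to length $n$.

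A *Cayley permutation* $g=g_1\dots g_n\in\mathrm{Cay}$ is a word whose set of letters is $[k]$ for some $k$. Let $\operatorname{nub}g$ be the set of positions of first occurrences. The *Burge transpose* $\mathtt t(g)$ lists the positions of the 1s in decreasing order, then those of the 2s, and so on.

For $S\subseteq[n]$, build $\operatorname{hat}(\alpha,S)$ from left to right. At step $i$, if $i\in S$, increase by one all current entries that are at least $a_i$. Then, in either case, append $a_i$. Put
$$\operatorname{hat}_d\alpha=\operatorname{hat}(\alpha,\operatorname{Asc}_d\alpha),\quad \operatorname{hat}_{\max}\alpha=\operatorname{hat}(\alpha,[n]),\quad \hat A_d=\operatorname{hat}_d(A_d),\quad \hat I=\bigcup_d\hat A_d .$$

### Previous results

Extending the case $d=0$ from [BCDK], Cerbai, Claesson and Sagan [CCS] proved that $\operatorname{hat}_d$ is injective on $A_d$. They also proved that $\mathtt t\circ\operatorname{hat}_d$ is Zang and Zhou's bijection $\Phi_d$ onto the set $F_d$ of $d$-Fishburn permutations [ZZ], and they described $\operatorname{hat}_{\max}(A_0)$. The set $\hat A_0$ was characterized in [CC]. Characterizing $\hat A_d$ and $\operatorname{hat}_{\max}(A_d)$ for $d\geq1$, and characterizing $\hat I$, are posed as open problems in [CCS].

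Zagier's theorem [Z], combined with [BCDK], gives
$$|A_{0,n}|\sim12\sqrt3\,\pi^{-5/2}e^{\pi^2/12}\;n!\,(6/\pi^2)^n\sqrt n .$$
Hwang and Jin [HJ] extended this to many classes of Fishburn matrices. For $d=1$ there is an exact expression for the count refined by weak ascents [BCD], and the fixed points of $\operatorname{hat}_d$ are counted in [CCS2]. In [CCS], $|A_{d,n}|$ is found for $n\le d+3$ and $|\hat I_n|$ is computed for $n\le8$. I know of no earlier asymptotic formula for $|\hat I_n|$, or for $|A_{d,n}|$ with $d\ge1$.

### New results

For a set $R$ of nonempty words, put $\operatorname{Asc}_R\alpha=\{i:a_1\dots a_i\in R\}$. Define $A_R$ by the bounds $a_i\le1+\operatorname{asc}_R(a_1\dots a_{i-1})$. Call $R$ a *rule* if it contains every word of $A_R$ whose last letter attains its bound. The $d$-ascents form a rule, since the last letter of a $d$-ascent sequence is at most its number of $d$-ascents.

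Put $\operatorname{hat}_R\alpha=\operatorname{hat}(\alpha,\operatorname{Asc}_R\alpha)$. Define $\Phi_R(\alpha)$ by inserting $1,\dots,n$ in turn, with $i$ going into the $a_i$th active site. The active sites are the front and the sites just after elements of $\operatorname{Asc}_R\alpha$.

Let $\operatorname{rk}g$ be the word whose $i$th letter is $|\{g_1,\dots,g_i\}\cap[g_i]|$. A subset of $\mathrm{Cay}$ is *prefix-closed* if it is closed under deleting the last letter and relabelling the remaining values in order.

**Theorem A.** *Let $R$ be a rule.*

1. *The map $\operatorname{hat}_R$ is a bijection from $A_R$ onto $\hat A_R=\{g\in\mathrm{Cay}:\operatorname{nub}g=\operatorname{Asc}_R(\operatorname{rk}g)\}$, with inverse $\operatorname{rk}$.*
2. *We have $\mathtt t\circ\operatorname{hat}_R=\Phi_R$, and this map is injective.*
3. *The set $\operatorname{hat}_{\max}(A_R)$ consists of the permutations $\pi=p_1\dots p_n$ with $p_i\le n-|[i]\setminus\operatorname{Asc}_R(\operatorname{rk}\pi)|$ for all $i$.*

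*Moreover, the sets $\hat A_R$ are exactly the maximal prefix-closed subsets of $\mathrm{Cay}$ on which $\mathtt t$ is injective.*

Define the *depth* $\delta_i(g)$ to be $-1$ if $i=1$ or $g_i>g_{i-1}$. Otherwise let it be the number of distinct values among $g_1,\dots,g_{i-1}$ lying in $[g_i,g_{i-1})$.

**Corollary B.**

1. *$\hat A_d=\{g\in\mathrm{Cay}:\operatorname{nub}g=\{i:\delta_i(g)<d\}\}$.*
2. *$\hat I=\{g\in\mathrm{Cay}:\delta_i(g)<\delta_j(g)\text{ whenever }i\in\operatorname{nub}g,\ j\notin\operatorname{nub}g\}$.*
3. *Cut a permutation of $[n]$ into blocks at its descents of depth at least $d$. It lies in $\operatorname{hat}_{\max}(A_d)$ if and only if, for each $i$, all entries of the $i$th block are at most $n+1-i$.*

This answers the three open problems above. Proposition 2 below also proves Conjecture 9.2 of [CCS].

For the main enumerative result, fix $d\ge1$. Put $v_0=d/(d+1)$, and define $v_j\in(v_{j-1},1)$ by
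$$(1-v_j)v_j^{d-1}=(1-v_{j-1})v_{j-1}^{d}.$$
Let $w_j=(1-v_j)v_j^d$ and $y_j=1/w_j$.

**Theorem C.** *The limit $\gamma_d=\lim_j(y_j-j-d\log j)$ exists. With $L=\log(6n/\pi^2)$,*
$$|\hat A_{d,n}|=|A_{d,n}|=|F_{d,n}|\sim C_d\Big(\frac{6n}{e\pi^2}\Big)^nL^{-3/2}\exp\Big(\frac d2L^2+\gamma_dL\Big),$$
*where the constant $C_d>0$ is given by (14).*

For $d=1$, the case of weak ascent sequences, $w_0=1/4$ and $w_j=w_{j-1}(1-w_{j-1})$. So $\gamma_1$ is determined by the critical orbit of the logistic map.

**Theorem D.** *If $n-d\sim tn^{3/4}$ with $t>0$ fixed, then $|A_{d,n}|/n!\to e^{-t^4/24}$. Moreover,*
$$|\hat I_n|\sim\tfrac18\,24^{3/4}\,\Gamma(3/4)\;n^{1/4}\,n!.$$

## 2. The bijections

A *marked word* is a pair $(\alpha,S)$ with $a_i\le|S\cap[i]|$ for all $i$. For a rule $R$, we have $\alpha\in A_R$ if and only if $(\alpha,\operatorname{Asc}_R\alpha)$ is a marked word. The following lemma extends the recursive inverse in [CCS, §5].

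**Lemma 1.** *The map $\operatorname{hat}$ is a bijection from marked words to $\mathrm{Cay}$, with inverse $g\mapsto(\operatorname{rk}g,\operatorname{nub}g)$.*

*Proof.* View $g$ as the ordered set partition with blocks $g^{-1}(1),g^{-1}(2),\dots$. If $i\in S$, step $i$ creates a new block $\{i\}$ in position $a_i$. Otherwise it adds $i$ to block $a_i$. Each ordered set partition arises in this way exactly once. The set $S$ is the set of block minima, and $a_i$ is the position of the block of $i$ in the restriction to $[i]$. ∎

*Proof of Theorem A.* Part 1 follows from Lemma 1.

In $\mathtt t(g)$ each block ends with its minimum. Step $i$ inserts $i$ directly after the first $a_i-1$ blocks, whether or not $i\in S$. Hence $\mathtt t\circ\operatorname{hat}_R=\Phi_R$. By induction, deleting $n$ from $\Phi_R(\alpha)$ determines $a_1\dots a_{n-1}$, and so the active sites. The position of $n$ then determines $a_n$. This proves part 2.

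For part 3, Lemma 1 shows that $\operatorname{hat}_{\max}$ is a bijection from $I$ to permutations, with inverse $\operatorname{rk}$. Let $\alpha=\operatorname{rk}\pi$ and $e_i=|[i]\setminus\operatorname{Asc}_R\alpha|$. Then $\alpha\in A_R$ if and only if $i-a_i\ge e_i$ for all $i$. Since $i-a_i$ counts the larger entries to the left of $p_i$, this implies $p_i\le n-e_i$. Conversely, suppose $p_j\le n-e_j$ for all $j$. As $e_j$ is nondecreasing, the $e_i$ largest values all lie to the left of position $i$. So $i-a_i\ge e_i$.

Finally, let $X$ be prefix-closed with $\mathtt t$ injective on it. View $X$ as a set of marked words, closed under truncation. Two markings of a word that differ only at the last position have the same image under $\mathtt t\circ\operatorname{hat}$. By truncating at the first difference, each word therefore has at most one marking in $X$.

Let $R$ consist of the words whose last position is marked in $X$, together with all nonempty words not occurring in $X$. A word occurring in $X$ has marking $\operatorname{Asc}_R$, so if its last letter attains the bound, that position is marked. Thus $R$ is a rule and $X\subseteq\hat A_R$. In every $\hat A_R$, an element with $k$ marks has exactly $k+1$ one-letter extensions. By induction on length, no such set properly contains another. ∎

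For $d$-ascents, $i$ is inserted to the left of $i-1$ exactly when $a_i\le a_{i-1}$, and then $a_{i-1}-a_i$ active elements separate them. So $\Phi_R$ is the map $\Phi_d$ of [ZZ], and Theorem A contains the theorems of [CCS] quoted above.

*Proof of Corollary B.* Let $\alpha=\operatorname{rk}g$. Then $a_i-1$ and $a_{i-1}-1$ count the distinct values among $g_1,\dots,g_{i-1}$ that are below $g_i$ and below $g_{i-1}$, respectively. So $a_i>a_{i-1}$ if $g_i>g_{i-1}$, and $a_{i-1}-a_i=\delta_i(g)$ otherwise. Thus $\operatorname{Asc}_d\alpha=\{i:\delta_i(g)<d\}$, which gives parts 1 and 3. For part 2, take $d=1+\max_{i\in\operatorname{nub}g}\delta_i(g)$. ∎

**Proposition 2.** *The map $\operatorname{hat}_{\max}$ sends the ascent sequences avoiding $123$, $112$, $121$, $213$ bijectively to the permutations avoiding $\{123,213\}$, $\{213,312\}$, $\{213,231\}$, $\{213,45123\}$, respectively.*

*Proof.* Let $\pi=\operatorname{hat}_{\max}\alpha$. The first class consists of the inversion sequences with all $a_i\le2$. This says that no entry of $\pi$ has two smaller entries to its left. The second class consists of the words $12\dots k$ followed by a weakly decreasing word over $[k]$. This says that $\pi$ increases and then decreases.

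For the other two, call $\alpha$ *Catalan* if $a_1=1$ and $a_i\le a_{i-1}+1$ for all $i\geq2$. Catalan words are ascent sequences. In any other ascent sequence, the first jump $a_i\ge a_{i-1}+2$ is preceded by a strict descent, so $121$ occurs. The pattern $213$ also occurs: use an earlier letter $a_{i-1}+1$ if there is one, and otherwise use that descent and $a_i$.

Catalan words are the depth sequences of plane forests in preorder. Labelling the forest in right-to-left preorder gives a permutation with rank word $\alpha$, which must be $\pi$. For $i<j$, we have $p_i<p_j$ exactly when $i$ is an ancestor of $j$. These permutations avoid $213$, and by the Catalan count they are all the $213$-avoiders.

Now $\pi$ contains $231$ exactly when $\alpha$ has a strict descent, that is, contains $121$.

If $\pi$ contains $45123$, there are two siblings (or roots), at some depth $b$, such that the left has a child and the right has a grandchild. Then $\alpha$ contains $b+1,b,b+2$. Conversely, let $a_ia_ja_k$ be a $213$, with $j$ the last position of the minimum between $i$ and $k$. Then $j$ is an ancestor of $k$ at distance at least 2, and $i$ has a different proper ancestor at depth $a_j$. This gives $45123$. ∎

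## 3. Counting continuations

In §§3–5, $d\ge1$ is fixed and "ascent" means $d$-ascent. Constants may depend on $d$, and $\tilde O$ hides a fixed power of $\log n$.

Let $N_r(k,a)$ be the number of ways to append $r$ letters to a sequence with $k$ ascents and last letter $a\le k$. Then $N_0=1$ and
$$N_r(k,a)=\sum_{c=1}^{k+1}N_{r-1}(k+\chi,c),\qquad \chi=\mathbf 1\{c>a-d\}.\tag{1}$$
We solve (1) approximately by a WKB-type ansatz and then control the accumulated error.

For $\theta\ge0$ put
$$\kappa=\frac\theta{e^\theta-1},\qquad D=\int_0^\theta\kappa,\qquad m=-\frac{\kappa'}\kappa,\qquad \tau=\frac D\kappa,\qquad \sigma=\frac1{\tau'}=\frac1{1+\tau m},$$
$$G=\frac d2\theta^2+\frac{\theta+D}2-\log\kappa+\frac12\log\sigma .$$
If $\eta$ has density $\kappa e^{\theta\eta}$ on $[0,1]$, then $m=\mathbb E\eta\in[\frac12,1]$ and $m_2:=\mathbb E\eta^2=m'+m^2$.

Call a smooth function on $[0,\infty)$ *tame* if it and each of its derivatives grow at most polynomially. Since $\kappa+Dm$ is bounded away from zero, the functions $\kappa,m,\sigma,\sigma\tau,G$ are tame. Also $G(0)=0$.

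For real $r\ge0$ and $k\ge1$, define $\theta=\theta(r,k)$ by $\tau(\theta)=r/k$, and put
$$U(r,k)=k\theta-r-r\log(\kappa/k).$$

**Proposition 3.** *There is a constant $B\geq20$ such that, as $n\to\infty$, uniformly for $r\le n$, $k\ge(\log n)^B$ and $a\in[k]$,*
$$N_r(k,a)\sim\exp\big(U(r,k)+G(\theta)-\theta a/k\big).$$

*Proof.* In this range $\theta=O(\log n)$. Differentiation gives $\theta_r=\sigma/k$, $\theta_k=-\sigma\tau/k$, and
$$U_r=\log(k/\kappa),\quad U_k=\theta,\quad U_{rr}=\sigma m/k,\quad U_{rk}=\sigma/k,\quad U_{kk}=-\sigma\tau/k .$$
The third derivatives of $U$ are $\tilde O(k^{-2})$. Set
$$H_r(k,a)=\exp\big(U+G-\theta t+q(t)/k\big),\qquad t=\max(a-d,0)/k,$$
where $q$ is a polynomial with tame coefficients, to be chosen.

**One step.** Put $s=(c-\frac12)/k$. For $c\ge d$, the new value of $t$ is $s+(\frac12-d-\chi s)/k+O(k^{-2})$. Taylor's formula gives
$$\frac{H_{r-1}(k+\chi,c)}{H_r(k,a)}=\frac\kappa k e^{\theta(t-s+\chi)}\Big(1+\frac{V+q(s)-q(t)}k+\tilde O(k^{-2})\Big),\tag{2}$$
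where
$$V=\tfrac12\sigma(m-2\chi-\chi\tau)+\sigma(1+\chi\tau)(s-G')+\theta(d-\tfrac12+\chi s).$$
For the boundedly many $c<d$, formula (2) holds with absolute error $\tilde O(k^{-2})$.

Write $\mathbb E_t$ for expectation with $\chi=\mathbf 1\{\eta>t\}$ and $s=t-\eta+\chi$. Apply the midpoint rule on $[0,t]$ and $[t,1]$, and add the term $c=k+1$. The sum of (2) over $c$ is then
$$1+\frac1k\Big(\mathbb E_t[V+q(s)-q(t)]+\kappa e^{\theta t}\Big)+\tilde O(k^{-2}).\tag{3}$$

**Choice of $q$.** Write $f_1\equiv f_2$ if $f_1-f_2=\mathbb E_tq(s)-q(t)$ for some polynomial $q$ with tame coefficients. Clearly $\mathbb E_ts\equiv t$. The identity $s-\chi=t-\eta$ and its square give
$$\mathbb E_t\chi\equiv m,\qquad 2\,\mathbb E_t[\chi s]\equiv m+2mt-m_2 .$$
Integration by parts gives $\kappa e^\theta=\kappa+\theta=1+\theta m$ and $\theta(m-m_2)=2m-1$, as well as
$$\kappa e^{\theta t}=1+\theta m-\theta\,\mathbb E_t\chi\equiv1,\qquad \theta\,\mathbb E_t[\chi s]=(1+\theta m)t-\kappa e^{\theta t}+\mathbb E_t\chi .$$
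Comparing the two expressions for $\theta\,\mathbb E_t[\chi s]$ yields $t\equiv\frac12$. Hence $\mathbb E_t[\chi s]\equiv m-m_2/2$.

Using $\sigma(1+\tau m)=1$ and $(\log\sigma)'=-m-\sigma\tau m'$, we obtain
$$\begin{aligned}\mathbb E_tV+\kappa e^{\theta t}&\equiv\tfrac12\sigma\big(1-m+\tau(m-m_2)\big)+\theta\big(d-\tfrac12+m-\tfrac12m_2\big)+1-G'\\&=\tfrac12+\tfrac12(\log\sigma)'+d\theta+m+\tfrac12\kappa-G'=0 .\end{aligned}$$
So we can choose $q$ such that (3) equals $1+\varepsilon(r,k,a)$, with $|\varepsilon|\le(\log n)^C/k^2$.

**Accumulated error.** Normalize the ratios (2) to get the transition probabilities of a Markov chain. By (1), $N_r/H_r$ is the expectation of $\prod(1+\varepsilon)$ along the path, divided by the final value of $H_0$. That value is $1+O(1/k)$.

By (2), from any state the probability of two consecutive non-ascents is $\mathbb P(\eta_1+\eta_2\le t)+o(1)$, where $\eta_1,\eta_2$ are independent copies of $\eta$. This is at most $2/3$, because $\eta$ stochastically dominates a uniform variable.

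Thus the number $T_h$ of steps taken while the ascent count is $h$ has a uniform geometric tail, conditionally on the past. Its conditional exponential moment satisfies $\mathbb Ee^{\lambda T_h}\le e^{C'\lambda}$ for small $\lambda\geq0$. For $B$ large enough,
$$\mathbb E\exp\Big(2(\log n)^C\sum_{h\ge k}T_h/h^2\Big)=1+o(1).$$
This gives the upper bound $N_r/H_r\le1+o(1)$, and Jensen's inequality gives the matching lower bound. ∎

### Reduction to short prefixes

From now until the end of §5, put
$$\rho=D(\infty)=\pi^2/6,\qquad K=\lceil(\log n)^B\rceil,\qquad \theta=\theta(n,K),\qquad y=K/\theta .$$
A *stem* is a $d$-ascent sequence whose last position is its $K$th ascent. Letters decrease strictly at non-ascents, so a stem has length at most $K^2$. For large $n$, every element of $A_{d,n}$ starts with a unique stem.

We have $\kappa/K=D/n$ and $\rho-D=(\theta+1)e^{-\theta}+\tilde O(n^{-2})$. These give
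$$\theta\sim L,\qquad \theta+\log y=L+\tilde O(1/n),\tag{4}$$
$$U(n,K)=K\theta+n(L-1)+K+y+o(1),$$
$$G(\theta)=\tfrac d2\theta^2+\theta+\tfrac\rho2-\tfrac12\log(\rho L)+o(1).$$
For $n-K^2\le r\le n$ we have $U_r=L+\tilde O(1/n)$ and $\theta_r=\tilde O(1/n)$. Proposition 3 therefore yields
$$|A_{d,n}|\sim\Big(\frac n{e\rho}\Big)^n\frac{e^{\rho/2}}{\sqrt{\rho L}}\;e^{d\theta^2/2+\theta+K+y}\,y^{-K}Z,\qquad Z=\sum_{\text{stems}}e^{-jL-a/y}.\tag{5}$$
Here $j$ is the number of non-ascents of the stem and $a$ is its last letter.

## 4. A random model for stems

### The recurrence

Put $w_{-1}=1/y_{-1}=w_0/v_0$, so that $w_j=v_jw_{j-1}$ for all $j\ge0$. Then $y_j-y_{j-1}=(1-v_j)y_j=v_j^{-d}\in[1,e]$. Hence
$$1-v_j=y_j^{-1}+O(j^{-2}),\qquad y_j-y_{j-1}=1+d/y_j+O(j^{-2}).$$
Let $\Psi(Y)=Y\log Y-Y-\frac d2\log^2Y+\frac12\log Y$. The increments of $y_j-d\log y_j$ are $1+O(j^{-2})$, and those of $\Psi(y_j)$ are $\log y_j+O(j^{-2}\log j)$. So $\gamma_d$ exists, and for some $P>0$,
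$$y_j-d\log y_j=j+\gamma_d+O(1/j),\qquad \prod_{i=0}^jy_i\sim Pe^{\Psi(y_j)}.\tag{6}$$

### Sweeps

We write a random word in *sweeps* $i=0,1,\dots$. Put $k_{-1}=1$. Sweep $i$ starts with a *pointer* equal to $1$ and a *gap* equal to $k_{i-1}$. It performs independent trials until the gap is $0$:

- With probability $v_i$, *advance*: add 1 to the pointer and subtract 1 from the gap.
- Otherwise, *write* the value of the pointer, subtract $d-1$ from the pointer, and add $d$ to the gap.

If the sweep writes $s_i$ letters, put $k_i=k_{i-1}+s_i-1$. Stop if $k_i=0$.

The sum of pointer and gap is $k_{i-1}+1$ plus the number of letters written so far in the sweep. So the possible outputs are exactly the integer words $c_1\dots c_s$ with
$$c_1\ge1,\qquad c_{h+1}>c_h-d,\qquad c_h\le k_{i-1}+h-1,$$
and each comes from one sequence of trials.

Call a sweep *legal* if it is nonempty, its letters are positive, and, when $i\ge1$, its first letter is a non-ascent. Sequences of legal sweeps are exactly $d$-ascent sequences cut before each non-ascent, and $k_i$ is then the number of ascents through sweep $i$.

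A given complete sweep has probability
$$v_i^{k_{i-1}}w_i^{s_i}=w_i^{k_i+1}w_{i-1}^{-k_{i-1}}.$$
A given initial part of sweep $j$, ending with its $s$th letter $a$, has probability $w_{j-1}^sv_j^{a-d}$. Hence a given stem with $j$ non-ascents, cut in this way, is written with probability
$$w_{j-1}^{K+1}\,v_j^{a-d}\,w_{-1}^{-1}\prod_{i=0}^{j-1}w_i .$$
Let $E_j$ be the event that some such stem is written. Then
$$Z=\sum_{j\le K^2}W_j\,\mathbb E\big[e^{-a/y}v_j^{d-a};E_j\big],\qquad W_j=w_{-1}e^{-jL}y_{j-1}^{K+1}\prod_{i=0}^{j-1}y_i .\tag{7}$$

The pointer has drift $1-d(1-v_i)\ge1/(d+1)$. By Hoeffding's inequality, uniformly in $i$,
$$\mathbb P(\text{trial }h\text{ of sweep }i\text{ writes a nonpositive letter})=O(e^{-ch}).\tag{8}$$

If the trials of sweep $i$ are continued forever, all letters are positive with probability
$$Q_i=\big(1-d(1-v_i)\big)v_i^{-d}.$$
To see this, let $\phi(z)$ be the probability that the pointer never falls more than $z$ below its start. The ballot theorem says that $v_i\phi(0)$ equals the drift. Also $\phi(z)=v_i\phi(z+1)$ for $z<d-1$, and $Q_i=\phi(d-1)$. Since $Q_i=1-O(i^{-2})$, the product $Q=\prod_{i\ge1}Q_i$ is positive.

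### The first sweep

**Lemma 4.** *Let $\beta=(2\pi d(d+1))^{-1/2}$. There is $p\in(0,1]$ such that*
$$b_\ell:=\mathbb P(\text{sweep }0\text{ is legal},\ k_0=\ell)\sim p\beta\ell^{-3/2}.$$

*Proof.* By the hitting-time theorem, from gap $g$ the probability of writing exactly $\ell$ more letters is
$$\frac gN\,\mathbb P\big(\mathrm{Bin}(N,\tfrac1{d+1})=\ell\big),\qquad N=g+(d+1)\ell .$$
This is $O(g(\ell+1)^{-3/2})$ uniformly, and it is asymptotic to $g\beta\ell^{-3/2}$ for fixed $g$.

Let $T$ be the first trial of the sweep that writes a nonpositive letter, with $T=\infty$ if there is none. Let $g_T\le1+dT$ be the gap after it. Given the trials up to $T<\infty$, the probability that $k_0=\ell$ is $O(T^{5/2}\ell^{-3/2})$. By (8) and dominated convergence, $\ell^{3/2}b_\ell\to p\beta$, where
$$p=1-\mathbb E[g_T;T<\infty].$$

To see that $p>0$, consider sweeps that begin by writing $1,2,\dots,u$ and then advance $d$ times. This has positive probability and leaves gap $1$ and pointer $u+1$. Apply the same argument from that state. Bound (8) still holds, and now $T\ge u/d$. So the corresponding expectation is less than $1$ for large $u$. ∎

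### Later sweeps

A sweep starting with gap $k$ consists of $k$ independent *pieces*, each ending when the gap first reaches a new minimum. Let $\xi_i$ be one plus the number of letters in a piece of sweep $i$. Then $k_i+1$ is a sum of $k_{i-1}$ independent copies of $\xi_i$. The hitting-time theorem gives
$$f_i(z):=\mathbb Ez^{\xi_i}=\frac{\psi(w_iz)}{w_{i-1}},\qquad \psi(w)=\sum_{\ell\ge0}\frac1{d\ell+1}\binom{(d+1)\ell}\ell w^{\ell+1}.$$
For $i\ge1$, Wald's identity gives
$$\nu_i:=\mathbb E\xi_i=1+\frac{1-v_i}{v_i-d(1-v_i)}.$$
Thus $\nu_i-1\sim1/i$ and $\nu_iv_i=1+O(i^{-2})$. Put $\mu_{-1}=\mu_0=1$ and $\mu_i=\nu_1\cdots\nu_i$. Then
$$\mu_i\sim\mu y_i,\qquad\text{where }\ \mu=w_0\prod_{i\ge1}\nu_iv_i>0 .$$

**Proposition 5.** *If $j/y\to1$, then $\mathbb P(E_j)\sim p\beta Q\sqrt\mu\;L^{-1/2}y^{-1}$.*

*Proof.* Call a quantity *negligible* if it is $O(L^{-A})$ for every $A$. Put $M=\lfloor\sqrt L\rfloor$ and $J=j-1$. Note that $\log y=O(\log L)$ and $K/\mu_J\asymp L$.

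**Step 1: regular growth.** The series $\psi$ has radius of convergence $w_0>w_1$. So for all $i\ge1$ and all $\lambda$ in a fixed neighbourhood of $0$,
$$\log f_i(e^\lambda)\le\nu_i\lambda+C\lambda^2/i .$$
By Chernoff's bound, a sum of $k$ copies of $\xi_i$ deviates from $k\nu_i$ by more than $M^{-1/3}k/i$ with probability at most $2\exp(-cM^{-2/3}k/i)$.

Suppose $k_0=\ell\ge M$. Apply this bound successively, using $M^{-1/3}\log y=o(1)$. Outside an event of probability at most $4y\exp(-c\ell M^{-2/3})$, we get
$$k_i\sim\ell\mu_i,\qquad k_i-k_{i-1}\sim(\nu_i-1)k_{i-1}\qquad(1\le i\le2y),\tag{9}$$
uniformly in $i$ and $\ell$. The sum of these failure probabilities over $\ell\ge M$ is negligible.

The same holds for the pure branching process obtained by omitting the $-1$ from the definition of $k_i$. Let $S_\ell$ be its size in generation $J$ when it starts from $\ell$ individuals in generation $0$. By comparison with the pure process started from $2M$, it is negligible that $k_0<2M$ while $k_J$ or $k_j$ is at least $K/2$.

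**Step 2: a uniform renewal estimate.** Let $u_k=\sum_{\ell\ge0}\mathbb P(S_\ell=k)$. We claim that
$$u_k\sim1/\mu_J\qquad\text{uniformly for }k\asymp K.\tag{10}$$

A *Pick function* is an analytic map of the upper half-plane into its closure. We use two results from [LP, Theorem 1 and §5]; the second is originally due to Młotkowski.

- A real sequence is completely monotone if and only if its generating function is a Pick function that is analytic and nonnegative on $(-\infty,1)$.
- The numbers $\frac1{d\ell+1}\binom{(d+1)\ell}{\ell}$ are the moments of a probability measure on $[0,(d+1)^{d+1}/d^d]=[0,1/w_0]$.

By the second result, each $f_i$ is a positive mixture of functions $z/(1-xz)$ with $x\in[0,1]$. Since $f_i(1)=1$, it is a Pick function that is analytic on $(-\infty,1)$ and maps this interval into itself. The first result then applies to
$$\sum_ku_kz^k=\frac1{1-f_1\circ\dots\circ f_J(z)},$$
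and shows that $u_k$ is nonincreasing.

By Step 1, $\sum_{h\le k}u_h=\sum_\ell\mathbb P(S_\ell\le k)\sim k/\mu_J$ for $k\asymp K$. Compare $u_k$ with its averages over $[(1-\epsilon)k,k]$ and $[k,(1+\epsilon)k]$ to obtain (10).

**Step 3: legality.** We have $v_i^{\mu_{i-1}}\le e^{-c}$. So it is negligible that some sweep $i\le2y$ has at least $M\mu_{i-1}/4$ consecutive advances among its first $K^2$ trials.

Suppose this does not happen, that $k_0\ge M$ and $k_J\le K$, and that (9) holds. Then sweeps $0,\dots,j$ are nonempty and have $O(K)$ trials each. For $1\le i\le j$, the first letter of sweep $i$ is at most $1+k_{i-1}/3$. The last letter of sweep $i-1$ is at least $2k_{i-1}/3$, since that sweep ends with pointer $k_{i-1}+2$. So sweep $i$ begins with a non-ascent.

By (8), outside a further negligible event, each of the sweeps $1,\dots,j$ is therefore legal exactly when its first $M$ trials write only positive letters.

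**Step 4: a local limit.** Given $k_0=\ell\ge2M$, build the later sweeps from two independent parts. The first is a copy $(k_i^-)$ of our process started from $k_0^-=M$. The second is a pure branching process started from $\ell-M$. In each sweep, place the pieces of the first part first.

Let $\mathcal G$ be the event that the first part satisfies (9), and that the first $M$ trials of each of its sweeps $1,\dots,J$ write only positive letters. Trials in different sweeps are independent, so (8) and Step 1 give $\mathbb P(\mathcal G)\to Q$.

When the first part satisfies (9), it supplies the first $M$ trials of each sweep. Also $k_J=k_J^-+S_{\ell-M}$ and $k_J^-=O(M\mu_J)=o(K)$. For $K/2\le k\le K$, Steps 1 and 3 give, up to a negligible error,
$$\mathbb P(\text{sweeps }0,\dots,J\text{ legal},\,k_J=k)=\mathbb E\Big[\sum_{\ell\ge2M}b_\ell\,\mathbb P(S_{\ell-M}=k-k_J^-\mid k_J^-);\ \mathcal G\Big].$$
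By Step 1, the terms outside a range $\ell=(1+o(1))k/\mu_J$ have negligible sum. Lemma 4 and (10) now give
$$\mathbb P(\text{sweeps }0,\dots,J\text{ legal},\,k_J=k)\sim p\beta Q\,k^{-3/2}\mu_J^{1/2}.\tag{11}$$

**Step 5: crossing level $K$.** The event $E_j$ requires sweeps $0,\dots,J$ to be legal and $k_J<K\le k_j$. By (9), outside a negligible event this forces $0<K-k_J\le(1+o(1))\theta$.

Conversely, suppose those sweeps are legal and $0<K-k_J\le(1-o(1))\theta$. Outside a negligible event, $E_j$ then occurs unless sweep $j$ writes a nonpositive letter. That has conditional probability at most $1-Q_j=o(1)$.

Summing (11) over these $(1+o(1))\theta$ values of $k$ gives
$$\mathbb P(E_j)\sim\theta\,p\beta Q\,K^{-3/2}(\mu y)^{1/2}.$$
Since $K=\theta y$ and $\theta\sim L$, this is the claim. ∎

## 5. Proof of Theorem C

We evaluate (7) by Laplace's method. Put
$$f(Y)=K\log Y+Y\log Y-Y-LY .$$
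By (6), with $Y=y_{j-1}$ and $1\le j\le K^2+1$,
$$\log W_j=f(Y)+(\gamma_d-1)L+dL\log Y-\tfrac d2\log^2Y+\tfrac32\log Y+\log(w_{-1}P)+\epsilon_j .\tag{12}$$
Here $\epsilon_j=O(L)$ throughout, and $\epsilon_j=o(1)$ when $j\sim y$. In particular, $\log W_j=f(Y)+O(L^2)$.

By (4), $f(y)=K\log y-K-y+o(1)$ and $f'(y)=\tilde O(1/n)$. Since $B\geq20$, we have $y\ge cL^{19}$. Taylor's formula gives
$$f(y+u)=f(y)-\frac{(\theta-1)u^2}{2y}+o(1)\qquad(|u|\le y^{3/5}).\tag{13}$$
Also, $f$ is concave on $(0,K]$ and decreasing on $[K,CK^2]$.

The $j$th term of (7) is at most $W_jv_j^{-K}\le e^LW_{j+1}$. So the terms with $|y_{j-1}-y|>y^{3/5}$ have total at most
$$\exp\big(f(y)-cLy^{1/5}+O(L^2)\big).$$
This is of smaller order than the main term found below, which is $\exp(f(y)+O(L^2))$.

For the remaining terms, $-\log v_j=1/y+O(y^{-7/5})$. Hence $e^{-a/y}v_j^{d-a}\to1$ uniformly for $a\le K$. Proposition 5 applies uniformly to these terms. The points $y_{j-1}$ have spacing $1+o(1)$, so the Gaussian factors from (13) sum to $(1+o(1))\sqrt{2\pi y/L}$. Finally, (4) gives $2L\log y-\log^2y=L^2-\theta^2+o(1)$. Altogether,
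$$Z\sim w_{-1}pPQ\sqrt{\frac\mu{d(d+1)}}\;\frac{y^{K+1}e^{-K-y}}L\exp\Big((\gamma_d-1)L+\frac d2(L^2-\theta^2)\Big).$$

Substitute this in (5) and use $ye^\theta\sim e^L$. All dependence on $K$ cancels, and we obtain the stated formula for $|A_{d,n}|$ with
$$C_d=e^{\pi^2/12}\,w_{-1}\,pPQ\sqrt{\frac{6\mu}{\pi^2d(d+1)}} .\tag{14}$$
For $d=1$ we have $p=Q=1$. The three cardinalities in the theorem agree by Theorem A and [ZZ]. ∎

## 6. Proof of Theorem D

Choose $\alpha\in I_n$ uniformly, so the letters $a_i$ are independent and uniform on $[i]$. Write $d=n-s$ and
$$\Delta_i=|\{2\le j\le i:a_{j-1}-a_j\ge d\}| .$$
Then $\alpha\in A_d$ if and only if $i-a_i\ge\Delta_i$ for all $d<i\le n$. For $j>d+1$,
$$\mathbb P(a_{j-1}-a_j\ge d)=\binom{j-d}2\Big/\big(j(j-1)\big),$$
and this probability is zero for smaller $j$.

**The threshold.** Let $s\sim tn^{3/4}$. The summands of $\Delta_i$ are 1-dependent, so $\operatorname{Var}\Delta_i=O(n^{1/4})$. Chebyshev's inequality on a finite grid, together with monotonicity in $i$, gives
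$$n^{-1/4}\max_{d<i\le n}\Big|\Delta_i-\frac{(i-d)^3}{6n^2}\Big|\to0\quad\text{in probability}.$$
Up to probability $o(1)$, the event $\alpha\in A_d$ therefore lies between the two events
$$\Big\{i-a_i\ge\frac{(i-d)^3}{6n^2}\pm\epsilon n^{1/4}\text{ for all }d<i\le n\Big\}.$$
By independence, these have probability $\exp(-t^4/24+O(\epsilon t)+o(1))$. Letting $\epsilon\to0$ proves the first assertion.

**Counting $\hat I_n$.** By Lemma 1, $|\hat I_n|$ is the number of distinct pairs $(\alpha,\operatorname{Asc}_d\alpha)$ with $\alpha\in A_{d,n}$. Let $X_d=|\{j:a_{j-1}-a_j=d\}|$. The sets $\operatorname{Asc}_d\alpha$ increase with $d$, and they change from $d$ to $d+1$ exactly when $X_d\ge1$. So
$$\frac{|\hat I_n|}{n!}=1+\sum_{d=0}^{n-1}\mathbb P(\alpha\in A_d,\ X_d\ge1).\tag{15}$$

Again let $s\sim tn^{3/4}$. The variable $X_d$ is a sum of $(1+o(1))s^2/2$ indicators of events $(a_{j-1},a_j)=(d+b,b)$, each of probability $(1+o(1))n^{-2}$. Distinct such events are disjoint or independent, so $\mathbb E[X_d(X_d-1)]\le(\mathbb EX_d)^2=o(\mathbb EX_d)$.

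All but a vanishing fraction of these events satisfy $j-1-d-b\ge n^{1/3}$. For those, the threshold argument also applies conditionally. Indeed, fixing two consecutive letters changes each $\Delta_i$ by at most 3, and the constraints at those two positions hold with probability tending to 1. Thus
$$\mathbb P(\alpha\in A_d,\ X_d\ge1)\sim\frac{s^2}{2n^2}e^{-t^4/24}.$$

It remains to justify summation. For $s\le n/2$ we have $\mathbb EX_d\le Cs^2/n^2$. Suppose also that $t=s/n^{3/4}\ge1$, and condition on any two consecutive letters. Chernoff's bound on disjoint pairs of positions gives $\Delta_{d+\lfloor s/2\rfloor}\ge cs^3/n^2$, except with probability at most $e^{-cs^3/n^2}$. When that inequality holds, the later letters satisfy their constraints with probability at most $e^{-cs^4/n^3}$.

So for all $s\le n/2$, the summand in (15) is at most $Cn^{-1/2}t^2e^{-ct^3}$. The terms with $s>n/2$ have total at most $n\,\mathbb P(\alpha\in A_{\lceil n/2\rceil})=o(1)$. Dominated convergence now gives
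$$\frac{|\hat I_n|}{n!\,n^{1/4}}\to\int_0^\infty\frac{t^2}2e^{-t^4/24}\,dt=\frac{24^{3/4}\,\Gamma(3/4)}8 .\qquad∎$$
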